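# Minimal cuts in simple conformal loop ensembles and in the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest intersection that a path joining two loops can have with the carpet of a conformal loop ensemble with parameter $\kappa\in(8/3,4)$. We prove that the minimal Hausdorff dimension of this intersection is at most $8/\kappa-2$, and we give a lower bound in terms of the universal integral means spectrum. The two bounds agree to first order at the critical point, where the minimal dimension is asymptotic to $(4-\kappa)/2$. For the critical Ising model in a box of size $n$ with plus boundary conditions, we prove that the maximal number of disjoint plus circuits around the origin lies between $n^{5/12-o(1)}$ and $n^{2/3+o(1)}$ with high probability.

## 1. Introduction

This article is concerned with the cost of crossing a random carpet whose holes can be crossed for free. For $\kappa\in(8/3,4]$, the conformal loop ensemble $\mathrm{CLE}_\kappa$ is a random collection of disjoint simple loops in a planar domain [20]. Its *carpet* $\Upsilon$ is the set of points that are not surrounded by a loop. A path that goes from one loop to another must meet the carpet, and we ask how small the intersection can be. A version of this question for general compact sets underlies the topological Hausdorff dimension of Balka, Buczolich and Elekes [2].

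The question is closely related to the construction of distances between loops. When $\kappa=4$, Werner and Wu [21] introduced a conformally invariant exploration which defines the distance from a loop to the boundary. Kammerer, Kavvadias, Miller and Tian [11] recently extended it to a metric on the loops, which had also been considered in unpublished work of Sheffield, Watson and Wu. For $\kappa<4$, it is expected in [11] that there is an analogous metric, which should be conformally covariant rather than invariant. The first quantity that one would like to know is its scaling exponent. This exponent should govern the number $N_\varepsilon$ of jumps of length $\varepsilon$ that are needed to go from the boundary to the loop around the origin, when travel along loops is free.

The lattice form of the question is a first passage problem. In the critical Ising model on $\{-n,\ldots,n\}^2$ with plus boundary conditions, let $T_n$ be the maximal number of disjoint circuits of plus spins around the origin. By duality, this is also the passage time from the origin to the boundary when plus spins cost one, minus spins cost nothing and diagonal steps are allowed. For critical Bernoulli percolation, the analogous quantity is logarithmic in $n$ [6]. The Ising interfaces converge to $\mathrm{CLE}_3$ [3], whose loops do not touch, and one expects a power of $n$.

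As far as we know, the only explicit estimate for these exponents is the one obtained by following a straight line. The carpet has dimension $2-(3\kappa-8)(8-\kappa)/32\kappa$ [17, 19], and subtracting one gives an upper bound. This bound equals $91/96$ when $\kappa=3$, and it tends to $7/8$ as $\kappa\uparrow4$.

We now describe our results. Set $\beta=8/\kappa-1$, and let $B$ be the universal integral means spectrum of conformal maps (see Section 2.2). We define $\theta_*=\theta_*(\kappa)$ by
$$\theta_*+B(-\theta_*)=\beta-1. \tag{1}$$
A classical estimate on $B$ gives
$$\theta_*\ \ge\ \frac{\sqrt{1+16\beta(\beta-1)}-1}{8}. \tag{2}$$
Theorem 1 states that, almost surely, for any two distinct loops,
$$\theta_*\ \le\ \inf_{\pi}\ \dim_H(\pi\cap\Upsilon)\ \le\ \frac8\kappa-2,$$
where the infimum is over paths joining these loops. The same bounds hold for the exponent of $N_\varepsilon$. By (2), both bounds are of the form
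$$\frac{4-\kappa}{2}+O\big((4-\kappa)^2\big)$$
as $\kappa\uparrow4$. We thus obtain the exact rate at which the exponent vanishes at the critical point. In terms of the intensity $c$ of the associated Brownian loop soup, the exponent is asymptotic to $\sqrt{2(1-c)/3}$ as $c\uparrow1$.

Theorem 2 deals with the Ising model. With probability tending to one,
$$n^{\theta_*(3)-o(1)}\ \le\ T_n\ \le\ n^{2/3+o(1)}.$$
Formula (2) gives $\theta_*(3)\ge5/12$. The estimate $B(-1)\le0.403$ of Hedenmalm and Shimorin [10], together with the convexity of $B$, improves this to $\theta_*(3)\ge0.475$. We do not determine the exact exponent for a fixed $\kappa<4$, and this remains open.

Both bounds come from the same observation. Let us grow a set from the boundary by repeatedly adding a layer of width $\varepsilon$, together with all loops that meet this layer. What remains is again a CLE in a random domain. If the layer is made of pieces with harmonic measures $\omega_i$, then the chance that it meets the loop around the origin is roughly $\sum_i\omega_i^\beta$. By Makarov's theorem [16], about $1/\varepsilon$ pieces have harmonic measure close to $\varepsilon$, so this sum is at least $\varepsilon^{\beta-1+o(1)}$. On the other hand, the integral means spectrum bounds the sum by $\varepsilon^{\theta_*-o(1)}$ in every domain. Neither estimate requires any information on the shape of the growing set.

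Several ingredients have antecedents. The exploration of a CLE by small boundary sets is due to Sheffield and Werner [20], and it is developed further in [21]. Growth by layers is the Euclidean analog of the peeling by layers used by Budd and Curien [4] for random planar maps with high degrees. The control of a growth process by harmonic measure goes back to Kesten [15], and Carleson and Makarov [5] relate such growth to integral means. Ding and Li [9] used Makarov's theorem to bound chemical distances for the Gaussian free field.

Section 2 collects estimates for loop ensembles and conformal maps. Section 3 bounds the cost of a crossing from below, and Section 4 constructs cheap crossings. We prove Theorem 1 in Section 5 and treat the Ising model in Section 6. Section 7 contains an informal discussion of the remaining gap.

**Notation.** We write $D(z,r)$ for the open disc of center $z$ and radius $r$, and $\mathbb D=D(0,1)$. Lebesgue measure $dx$ on $\partial\mathbb D$ is normalized to have mass one. The letters $K,K_1,\ldots$ and $c,c_1,\ldots$ denote positive constants. They may depend on $\kappa$ and on the exponents under consideration, and they may change from line to line. Throughout, $\kappa\in(8/3,4)$, so that $\beta\in(1,2)$.

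## 2. Loop ensembles and conformal maps

### 2.1. Conformal loop ensembles

Let $\Gamma$ be a nonnested $\mathrm{CLE}_\kappa$ in a bounded simply connected domain $\Omega$. The *filling* $\widehat\gamma$ of a loop $\gamma$ is the closed Jordan region that it bounds. We use the following facts from [20].

**(a)** The law of $\Gamma$ is conformally invariant, and the filled loops are disjoint subsets of $\Omega$. A given point $z$ is a.s. surrounded by a loop, denoted by $\gamma(z)$. If $\Omega$ is a Jordan domain, only finitely many loops have diameter greater than a given positive number.

**(b)** Let $\Omega'\subset\Omega$ be simply connected. Remove from $\Omega'$ the closure of the union of the filled loops that are not contained in $\Omega'$. The components of the remaining set are simply connected, and a filled loop that meets a component is contained in it. Given the removed loops, the loops in these components form independent $\mathrm{CLE}_\kappa$'s.

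**(c)** The ensemble consists of the outer boundaries of the outermost clusters of a Brownian loop soup. Restricting the soup to a simply connected subdomain $U$ gives a $\mathrm{CLE}_\kappa$ in $U$, denoted by $\Gamma_U$. Each filled loop of $\Gamma_U$ lies in a filled loop of $\Gamma$.

**(d)** When $\Omega=\mathbb D$,
$$u(\delta):=\mathbb P\big(\gamma(0)\cap D(1,\delta)\neq\varnothing\big)=\delta^{\beta+o(1)}\qquad\text{as }\delta\to0. \tag{3}$$

By [19], the logarithm of the conformal radius of the interior of $\gamma(0)$, seen from $0$, is integrable. Property (b) can be iterated with subdomains that depend on the loops already removed, and we will do this without further comment.

**Lemma 1.** *Let $b<\beta$ and $\Omega=\mathbb D$. For $0<\delta\le s\le1$, the probability that some loop meets $D(1,\delta)$ and is not contained in $D(1,s)$ is at most $K(\delta/s)^b$.*

*Proof.* Using an automorphism of $\mathbb D$ that fixes $-1$ and $1$, it is enough to treat the case where $s=1/2$ and $\delta$ is small. Let $v(\delta)$ be the probability in question.

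Remove the closure of $D(1,\delta)$ and the filled loops that meet it. If $\gamma(0)$ has not been removed, map the component of $0$ back to $\mathbb D$, fixing $0$, and repeat. By (a) and (b), the steps are independent and identically distributed. The expected number of steps is $1/u(\delta)$.

With probability at least $v(\delta)-u(\delta)$, a step leaves $\gamma(0)$ in place but removes a connected set of diameter at least $1/4$ attached to the boundary. Such a step decreases the logarithm of the conformal radius by at least a constant $c$. The interior of $\gamma(0)$ is contained in all the successive domains. Wald's identity and the integrability recalled above therefore give
$$c\,\frac{v(\delta)-u(\delta)}{u(\delta)}\le K.$$
The lemma follows from (3). ∎

A *chain* is a finite sequence of points $z_0,\ldots,z_m$. The step from $z_{i-1}$ to $z_i$ is *free* if both points belong to the same filled loop. Otherwise, it is a *jump*. The $\theta$-*cost* of the chain is the sum of $|z_i-z_{i-1}|^\theta$ over all jumps.

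### 2.2. Estimates for conformal maps

Let $f$ map $\mathbb D$ conformally onto $\Omega$, and set $d_f(w)=\operatorname{dist}(f(w),\partial\Omega)$. We refer to [18] for the following standard estimates, in which all constants are absolute.

By the Koebe theorems, $d_f(w)$ is comparable to $(1-|w|)|f'(w)|$, and it varies by a bounded factor on sets of bounded hyperbolic diameter. By the Beurling estimate, Brownian motion started at $f(w)$ leaves $D(f(w),Rd_f(w))$ before leaving $\Omega$ with probability at most $KR^{-1/2}$. Moreover, for every connected set $E\subset\Omega$,
$$\operatorname{diam}f^{-1}(E)\le K\big(\operatorname{diam}E/d_f(0)\big)^{1/2}. \tag{4}$$
Finally, the bound $|f''(w)/f'(w)|\le6/(1-|w|^2)$ and the Littlewood–Paley identity give
$$\int_{\partial\mathbb D}\Big(\log\Big|\frac{f'((1-\delta)x)}{f'(0)}\Big|\Big)^2dx\le K\log\frac1\delta,\qquad0<\delta\le\tfrac12. \tag{5}$$
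This is the only form of Makarov's theorem that we need.

**Lemma 2.** *There are absolute constants $s_*>0$ and $K$ with the following property. For $x\in\partial\mathbb D$ and $s\le s_*$, there is a crosscut $\sigma$ of $\mathbb D$ that passes through $w=(1-s)x$, lies in $D(x,3s)\setminus D(x,s/2)$, separates $\mathbb D\cap D(x,s/2)$ from $0$, and satisfies*
$$\operatorname{length}f(\sigma)\le Kd_f(w).$$

*Proof.* The arcs $\{xe^{\pm it}:s\le t\le2s\}$ have harmonic measure bounded below when seen from $w$. By [18, Corollary 4.18], each of them is joined to $w$ by a hyperbolic geodesic whose image under $f$ has length at most $Kd_f(w)$. We let $\sigma$ be the union of these two geodesics. ∎

For $t\in\mathbb R$, let $B(t)$ be the infimum of all $b\ge0$ for which there is a constant $K$ such that
$$\int_{\partial\mathbb D}\Big|\frac{f'(rx)}{f'(0)}\Big|^t\,dx\le K(1-r)^{-b}$$
for all conformal maps $f$ and all $r<1$. The function $B$ is convex and nonnegative, with $B(0)=0$. Hence $\theta\mapsto\theta+B(-\theta)$ is strictly increasing on $[0,\infty)$, and (1) has a unique positive solution. By [18, Theorem 8.5], whose proof gives constants independent of $f$,
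$$B(t)\le t-\tfrac12+\sqrt{4t^2-t+\tfrac14}.$$
Substituting this bound in (1) gives $4\theta_*^2+\theta_*\ge\beta(\beta-1)$, which is (2).

For a dyadic arc $I\subset\partial\mathbb D$ of normalized length $|I|=2^{-k}$, $k\ge0$, set
$$Q(I)=\{rx:x\in I,\ 1-|I|\le r<1\},\qquad T(I)=\{rx\in Q(I):r<1-|I|/2\}.$$
The sets $T(I)$ partition $\mathbb D$ and have bounded hyperbolic diameter. For $r>0$, we let $\mathcal I_f(r)$ be the set of arcs $I$ such that $d_f(w)\le r$ for some $w\in T(I)$.

**Lemma 3.** *Let $0<\theta<\theta_*$. There exist $b<\beta$ and $K$ such that, for all $f$ and $r$,*
$$\sum_{I\in\mathcal I_f(r)}|I|^b\le K\Big(\frac r{d_f(0)}\Big)^\theta.$$

*Proof.* By (1), we can choose $b'>B(-\theta)$ and $b<\beta$ with $b>1+\theta+b'$. Let $\delta=2^{-k}$, and let $n_k$ be the number of arcs of length $\delta$ in $\mathcal I_f(r)$. If $x$ belongs to such an arc, the Koebe theorems give $\delta|f'((1-\delta)x)|\le Kr$. Hence
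$$n_k\delta\le\Big(\frac{Kr}{\delta}\Big)^\theta\int_{\partial\mathbb D}|f'((1-\delta)x)|^{-\theta}\,dx\le K\Big(\frac r{d_f(0)}\Big)^\theta\delta^{-\theta-b'}.$$
We multiply by $\delta^{b-1}$ and sum over $k$. ∎

## 3. A lower bound for the cost of chains

In this section, $\Omega$ is a bounded simply connected domain and $z\in\Omega$.

**Proposition 1.** *Let $0<\theta<\theta_*$ and $\rho>0$. There is a constant $K$, depending only on $\kappa$, $\theta$ and $\rho$, such that for every $T\in(0,1]$,*
$$\mathbb P\Big(D(z,\rho)\subset\widehat\gamma(z),\ \text{and some chain from }\mathbb C\setminus\Omega\text{ to }\widehat\gamma(z)\text{ has }\theta\text{-cost at most }T\Big)\le KT.$$
*In particular, the infimum of the $\theta$-costs of these chains is a.s. positive.*

We start with an estimate for a single layer. Let $\Omega^{(r)}$ be the component containing $z$ of the set $\{y\in\Omega:\operatorname{dist}(y,\partial\Omega)>r\}$. It is simply connected, and we take it to be empty if $z$ is not in this set.

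**Lemma 4.** *Let $0<\theta'<\theta_*$. If $D(z,\rho)\subset\Omega$, then*
$$\mathbb P\big(\widehat\gamma(z)\not\subset\Omega^{(r)}\big)\le K(r/\rho)^{\theta'}.$$

*Proof.* Let $f$ map $\mathbb D$ onto $\Omega$ with $f(0)=z$. The complement in $\mathbb D$ of the union of the boxes $Q(I)$, $I\in\mathcal I_f(r)$, is star-shaped about $0$, and $d_f>r$ on this set. Its image under $f$ is therefore contained in $\Omega^{(r)}$.

Thus, if $\widehat\gamma(z)\not\subset\Omega^{(r)}$, the loop $f^{-1}(\gamma(z))$ meets one of these boxes. By (3) and conformal invariance, it meets $Q(I)$ with probability at most $K|I|^b$, for any fixed $b<\beta$. We conclude with Lemma 3. ∎

*Proof of Proposition 1.* Fix $\theta'\in(\theta,\theta_*)$ and an integer $k_1$. An *operation of order* $k$ transforms a domain $W$ containing $z$ as follows. We first replace $W$ by $W^{(2^{-k})}$. We then remove the filled loops that are not contained in this set, as in (b), and keep the component of $z$. If $\widehat\gamma(z)$ is removed, the result is the empty set.

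Starting from $\Omega$, we perform an operation of order $k$ at each time $j2^{-k\theta}$, for $j\ge1$ and $0\le k\le k_1$. Simultaneous operations are performed in any fixed order. Let $\Omega_t$ be the domain at time $t$. Every filled loop is either contained in $\Omega_t$ or disjoint from it. As long as $\Omega_t$ is nonempty, it contains $\widehat\gamma(z)$, and the loops inside it form a CLE conditionally on the past.

Consider a chain from $\mathbb C\setminus\Omega$ to $\widehat\gamma(z)$ with cost at most $T$, all of whose jumps are longer than $2^{-k_1}$. Suppose that $z_{i-1}\notin\Omega_t$.

- If the next step is free, then $z_i\notin\Omega_t$.
- If it is a jump of length $\ell\in(2^{-k-1},2^{-k}]$, then $z_i$ lies outside the domain after the next operation of order $k$. This operation occurs by time $t+(2\ell)^\theta$.

By induction, the last point of the chain lies outside $\Omega_{2^\theta T}$. Since it belongs to $\widehat\gamma(z)$, this domain is empty.

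On the event $\{D(z,\rho)\subset\widehat\gamma(z)\}$, the operation that produces the empty set is applied to a domain containing $D(z,\rho)$. There are at most $2^\theta T2^{k\theta}$ operations of order $k$ up to time $2^\theta T$. Applying Lemma 4 conditionally at each operation, we bound the probability under consideration by
$$\sum_{k=0}^{k_1}2^\theta T2^{k\theta}\,K(2^{-k}/\rho)^{\theta'}\le K'T.$$
The constant does not depend on $k_1$, so we can let $k_1\to\infty$. The last assertion follows by letting $T\to0$ and then $\rho\to0$. ∎

## 4. Construction of short chains

We now let $U$ be a Jordan domain, $I$ a nondegenerate arc of $\partial U$, and $a$ a point of $U$. We consider a $\mathrm{CLE}_\kappa$ in $U$. Let $J_\varepsilon$ be the least integer $j$ for which there is a sequence of points of $\overline U$, going from $I$ to the loop $\gamma(a)$, such that at most $j$ steps have length at most $\varepsilon$ and each of the other steps joins two points of the same loop.

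**Proposition 2.** *For every $\eta>0$, we have $\mathbb E[J_\varepsilon]\le\varepsilon^{-(\beta-1)-\eta}$ when $\varepsilon$ is small enough.*

*Proof.* Let $m>0$ be the harmonic measure of $I$ in $U$, seen from $a$. Fix a small $\tau>0$. Constants may now depend on $U$, $m$ and $\tau$, and $\delta>0$ will be a small parameter.

We construct a decreasing sequence of simply connected domains $W$ containing $a$, and an increasing sequence of sets $Z$, such that $\partial W\subset\partial U\cup Z$. Initially, $W=U$ and $Z=I$. For a set $O$, we write $\omega_W(y,O)$ for the probability that Brownian motion started at $y$ leaves $W$ at a point of $O$. A Brownian path that leaves $W$ outside $Z$ also leaves $U$ at that time, and does so outside $I$. Therefore, we always have
$$\omega_W(a,Z)\ge m. \tag{6}$$

*Step 1: trials.* Suppose that $O\subset Z$ satisfies $\omega_W(a,O)\ge m/2$. Let $f$ map $\mathbb D$ onto $W$ with $f(0)=a$. By the mean value property, the set of $x\in\partial\mathbb D$ such that
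$$\omega_W\big(f((1-\delta)x),O\big)\ge m/4$$
has measure at least $m/4$. Since $|f'(0)|\le K$, the bound (5) shows that the set where $|f'((1-\delta)x)|>\delta^{-\tau}$ has measure less than $m/4$ when $\delta$ is small, uniformly in $W$.

We may therefore choose $x$ in the first set but not in the second. With $w=(1-\delta)x$, we have $d_f(w)\le K\delta^{1-\tau}$. By the Beurling estimate, there is a point of $O$ within distance $Kd_f(w)$ of $f(w)$. Let $\sigma$ be the crosscut given by Lemma 2 with $s=\delta$. Then all points of $f(\sigma)$ are within distance
$$\varepsilon:=K_1\delta^{1-\tau}$$
of a point of $O$.

A *trial from* $O$ consists of the following operations. We add to $Z$ the closure of $f(\sigma)$ and all loops in $W$ that meet $f(\sigma)$. If $\gamma(a)$ is among these loops, the trial is a *success* and the construction stops. Otherwise, we remove $f(\sigma)$ and the corresponding filled loops from $W$, and keep the component of $a$. By (b), the loops in the new domain form a CLE.

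Trials have three useful properties. First, each point added to $Z$ can be reached from $O$ by one step of length at most $\varepsilon$, possibly followed by a step along a loop.

Second, if $f^{-1}(\gamma(a))$ meets $D(x,\delta/2)$, then it meets $\sigma$. The conditional probability of success is thus at least $u(\delta/2)$.

Third, let $\chi$ be the probability that Brownian motion from $a$ hits the newly added set before leaving the old domain $W$. An unsuccessful trial decreases $\omega_W(a,O)$ by at most $\chi$. Moreover, $\chi$ is at most a constant times the radius of the smallest disc centered at $x$ that contains $\sigma$ and the preimages of the added loops. We apply Lemma 1 with some $b\in(1,\beta)$ and obtain
$$\mathbb E[\chi\mid\text{past}]\le K\delta+K\int_\delta^1(\delta/s)^b\,ds\le K_2\delta. \tag{7}$$
This is where we use the assumption $\kappa<4$.

*Step 2: rounds.* Set $N=\lfloor m/(4K_2\delta)\rfloor$. At the beginning of a *round*, we let $O$ be the current set $Z$, and we keep $O$ fixed throughout the round. We perform trials from $O$ until one of the following occurs:

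- a trial succeeds;
- $N$ trials have been performed;
- $\omega_W(a,O)$ falls below $m/2$.

Unless there has been a success, we then start a new round. By (6), (7) and Markov's inequality, the third possibility has conditional probability at most $NK_2\delta/(m/2)\le1/2$.

Let $R$ be the total number of rounds. The first property of trials gives $J_\varepsilon\le R$. By the second property, the expected total number of trials is at most $1/u(\delta/2)$. Each round is successful or contains $N$ trials with conditional probability at least $1/2$. Consequently,
$$\frac12\,\mathbb E[R]\le1+\frac1{Nu(\delta/2)}=\delta^{1-\beta+o(1)}.$$
Since $\varepsilon=K_1\delta^{1-\tau}$ and $\tau$ is arbitrary, the proposition follows. ∎

## 5. The dimension of minimal cuts

Let $\Gamma$ be a $\mathrm{CLE}_\kappa$ in $\mathbb D$, and let $\Upsilon$ be the complement in $\overline{\mathbb D}$ of the union of the interiors of its loops. We define $N_\varepsilon$ as the least number of jumps in a chain from $\partial\mathbb D$ to $\widehat\gamma(0)$ whose jumps all have length at most $\varepsilon$.

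**Theorem 1.** *Let $\kappa\in(8/3,4)$.*

*(i) Almost surely, every continuum $C\subset\overline{\mathbb D}$ that meets two distinct loops satisfies $\dim_H(C\cap\Upsilon)\ge\theta_*$.*

*(ii) Almost surely, any two loops are joined by a continuous path $\pi$ such that $\dim_H(\pi\cap\Upsilon)\le8/\kappa-2$.*

*(iii) For every $\eta>0$,*
$$\lim_{\varepsilon\to0}\mathbb P\big(\varepsilon^{-\theta_*+\eta}\le N_\varepsilon\le\varepsilon^{-(8/\kappa-2)-\eta}\big)=1.$$

*Proof.* A chain with $N$ jumps of length at most $\varepsilon$ has $\theta$-cost at most $N\varepsilon^\theta$. Part (iii) thus follows from Propositions 1 and 2 and Markov's inequality.

Let us prove (i). Fix $\theta\in(0,\theta_*)$. We first check that, a.s., the chains joining two distinct loops $\gamma_1$ and $\gamma_2$ have $\theta$-cost bounded away from zero, by a constant depending on these loops.

Within a fixed countable family of simple polygonal slits starting from $\partial\mathbb D$, we can find a slit $A$ that meets $\gamma_1$ and avoids $\widehat\gamma_2$. Apply (b) with $\Omega'=\mathbb D\setminus A$. Then $\gamma_2$ is a loop of the CLE in one of the resulting components $W$, while $\gamma_1$ is disjoint from $W$. Every chain from $\gamma_1$ to $\gamma_2$ ends with a chain from $\mathbb C\setminus W$ to $\gamma_2$ for the CLE in $W$. Proposition 1, applied simultaneously to all slits of the family and all rational points, gives the claim.

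Now let $C$ be a continuum meeting $\gamma_1$ and $\gamma_2$, and cover the compact set $C\cap\Upsilon$ by finitely many open discs $D_j$. These discs and the interiors of the loops form an open cover of $C$. Since $C$ is connected, there is a finite sequence of distinct sets of this cover that goes from $\gamma_1$ to $\gamma_2$, in which consecutive sets intersect. Choosing points in these intersections gives a chain with $\theta$-cost at most $\sum_j(\operatorname{diam}D_j)^\theta$. Hence $C\cap\Upsilon$ has positive $\theta$-dimensional Hausdorff content. Letting $\theta\uparrow\theta_*$ proves (i).

We turn to (ii). Let $U$ be a convex polygon with rational vertices and closure in $\mathbb D$, let $p,q\in U$ be rational points, and let $\theta>\beta-1$. We claim that a.s. there are chains for $\Gamma_U$, going from $p$ to $q$ in $\overline U$, with arbitrarily small $\theta$-cost.

Indeed, fix an arc $I\subset\partial U$. Proposition 2 provides chains from $I$ to $p$ and from $I$ to $q$ whose expected costs tend to zero with $\varepsilon$. They can be joined at a cost of at most $(\operatorname{diam}I)^\theta$, and $I$ may be chosen as small as we wish. The claim holds simultaneously for all $U$, $p$, $q$ and rational $\theta>\beta-1$.

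After a small perturbation, and the insertion of very short jumps if necessary, we may assume that such a chain consists of rational points of $U$, and that each free step joins two interior points of a loop of $\Gamma_U$. By (c), a free step can then be replaced by an arc in $U\setminus\Upsilon$. We draw the jumps as straight segments, which we call *gaps*.

Choose rational numbers $\theta_n\downarrow\beta-1$. We start with a single gap, joining rational points inside the two given loops. At stage $n$, we replace each gap $[p,q]$ by a path of the preceding type, using a polygon $U$ within distance $|p-q|$ of $[p,q]$. We require the new gaps to have length at most $|p-q|/4$. We also require the total $\theta_n$-cost of all gaps created at this stage to be at most $2^{-n}$.

These paths converge uniformly to a continuous path $\pi$. The part of $\pi$ that comes from a gap $[p,q]$ of stage $n$ has diameter at most $5|p-q|$, and the rest of $\pi$ avoids $\Upsilon$. For every $\theta>\beta-1$ and all large $n$, the $\theta$-dimensional Hausdorff content of $\pi\cap\Upsilon$ is therefore at most $5^\theta2^{-n}$. This proves (ii). ∎

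## 6. The critical Ising model

### 6.1. Statement of the result

We consider the critical nearest-neighbor Ising model on $\mathbb Z^2$, and we write $\Lambda_n=\{-n,\ldots,n\}^2$. Paths and circuits of plus spins use nearest-neighbor steps. Paths and circuits of minus spins may also use diagonal steps. A plus path and a minus path thus cannot cross.

**Theorem 2.** *Fix the spins on the boundary of $\Lambda_n$ to be plus, and let $T_n$ be the maximal number of vertex-disjoint plus circuits in $\Lambda_n$ that surround the origin. For every $\eta>0$,*
$$\lim_{n\to\infty}\mathbb P\big(n^{\theta_*(3)-\eta}\le T_n\le n^{2/3+\eta}\big)=1.$$

Besides the spatial Markov property and monotonicity in the boundary conditions, we use three known results.

**(I1)** For all large $r$, whatever the spins outside $\Lambda_{2r}\setminus\Lambda_r$, this annulus contains a plus circuit around $\Lambda_r$ with conditional probability at least an absolute constant $c>0$. The same holds for minus circuits. This follows from the crossing estimates of [7].

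**(I2)** In a rectangle with plus boundary conditions, the outermost boundaries of minus clusters converge jointly to $\mathrm{CLE}_3$ as the mesh tends to zero. Macroscopic loops are matched with discrete loops at vanishing uniform distance, up to reparametrization [3].

**(I3)** Let $\Omega_k$ be simply connected lattice domains with mesh tending to zero. Suppose that they contain a fixed disc centered at $y$ and lie in a fixed bounded set. Put minus spins on the boundary arc from $a_k$ to $b_k$, and plus spins on the rest of the boundary. Let $\varphi_k:\Omega_k\to\mathbb D$ be conformal with $\varphi_k(y)=0$. If $\varphi_k(a_k)\to a$ and $\varphi_k(b_k)\to b\ne a$, then the image of the interface under $\varphi_k$ converges in law to $\mathrm{SLE}_3$ from $a$ to $b$. This is the convergence of [8, 14], applied along Carathéodory convergent subsequences. See [12, 13] for the treatment of irregular boundaries.

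We also recall from [1] that, for each $c>0$, an $\mathrm{SLE}_3$ in $\mathbb D$ from $a$ to $b$ has diameter at least $c$ with probability at most $K(c)|a-b|^{5/3}$. In the rest of this section, $\kappa=3$ and $\beta=5/3$.

### 6.2. The upper bound

A set of vertices *blocks* an annulus if it meets every plus path that crosses this annulus. Let $p(r,t)$ be the supremum, over all boundary conditions on $\Lambda_{3r}$, of the probability that $\Lambda_{2r}\setminus\Lambda_r$ cannot be blocked by $t$ vertices.

**Lemma 5.** *There are absolute constants $p_0>0$, $L_0$ and $K$ such that, if $p(r,t)\le p_0$, $L\ge L_0$ and $Lr\le R\le2Lr$, then*
$$p(R,KL^2t)\le e^{-L}.$$

*Proof.* Call $z\in r\mathbb Z^2$ *good* if $z+(\Lambda_{2r}\setminus\Lambda_r)$ can be blocked by $t$ vertices, and *bad* otherwise. Consider the $O(L^2)$ points $z$ in the middle third of $\Lambda_{2R}\setminus\Lambda_R$, and let $S$ be the union of blocking sets of the good ones.

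If a plus path crosses the large annulus and avoids $S$, then each square $z+\Lambda_r$ that it visits in the middle third is bad. This gives a self-avoiding path of $\ell=\lfloor L/10\rfloor$ bad points of $r\mathbb Z^2$, with diagonal steps allowed.

There are at most $KL^28^\ell$ such paths. Each contains at least $\ell/200$ points whose squares $z+\Lambda_{3r}$ are disjoint. By the Markov property, these points are all bad with probability at most $p_0^{\ell/200}$. The lemma follows if $p_0$ is small enough. ∎

**Lemma 6.** *Let $\eta>0$. For every large enough integer $M$, there is an $r_0$ such that, if $r\ge r_0$ and $p(r,t)\le M^{-3}$, then*
$$p\big(Mr,\,M^{2/3+\eta}t\big)\le p_0.$$

*Proof.* Let $U=(-1.9,1.9)\times(1.2,1.8)$, let $I$ be its left side, and let $a=(1.85,1.5)$. Apply Proposition 2 with $\varepsilon=1/(8M)$. If $M$ is large, then with probability at least $1-p_0/16$ there is a curve in $\overline U$, going from $I$ to a point on the right of $a$, which is made of arcs of CLE loops and of at most $M^{2/3+\eta}/5$ segments of length at most $\varepsilon$.

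Set $R=Mr$ and take $r$ large. By (I2), the following holds with probability at least $1-p_0/8$ for the Ising model in $RU$ with plus boundary conditions. There is a curve in $R\overline U$ that crosses between the abscissas $-1.8R$ and $1.8R$, and that is made of minus paths and of at most $M^{2/3+\eta}/4$ segments of length at most $2\varepsilon R=r/4$. This event is decreasing, so the same lower bound on its probability holds under any boundary conditions on $\Lambda_{3R}$.

With probability at least $1-p_0/2$, such curves exist in $RU$ and in its three rotations by right angles. Their union then separates $\Lambda_R$ from the boundary of $\Lambda_{2R}$. Any plus path crossing the annulus must meet one of the segments.

Each segment lies in a square $z+[-r,r]^2$ with $z\in r\mathbb Z^2$. There are $O(M^2)$ possible values of $z$, and they are all good with probability at least $1-KM^{-1}\ge1-p_0/2$. In that case, the union of the blocking sets associated with the segments blocks the large annulus. It has at most $M^{2/3+\eta}t$ vertices. ∎

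*Proof of the upper bound in Theorem 2.* Fix $\eta>0$, take $M$ large, and set $L=\lceil3\log M\rceil$. Let $r_0$ be as in Lemma 6 and $t_0=\#\Lambda_{2r_0}$, so that $p(r_0,t_0)=0$. Define
$$r_{k+1}=LMr_k,\qquad t_{k+1}=KL^2M^{2/3+\eta}t_k.$$
Lemmas 5 and 6 give $p(r_k,t_k)\le M^{-3}\le p_0$ for all $k$, by induction. If $M$ is large enough, we also have $t_k\le K'r_k^{2/3+2\eta}$.

Let $\sqrt n/5\le R\le n$. We apply Lemma 5 once more, choosing $k$ so that $R/r_k$ is at least $(\log n)^2+1$ and is bounded by a constant multiple of $(\log n)^2$. For large $n$, we get
$$p\big(R,n^{2/3+3\eta}\big)\le e^{-(\log n)^2}.$$

Cover the segment $\{(i,0):\sqrt n\le i\le n-\sqrt n\}$ by $O(\log n)$ squares $(i,0)+\Lambda_R$, where $R=\lfloor\min(i,n-i)/4\rfloor$. With probability tending to one, each of the associated annuli can be blocked by $n^{2/3+3\eta}$ vertices.

A plus circuit around the origin meets the positive horizontal axis. It therefore either crosses one of these annuli or contains one of the $O(\sqrt n)$ remaining vertices of the axis. Hence, $T_n\le Kn^{2/3+3\eta}\log n$ with probability tending to one. Since $\eta$ is arbitrary, this completes the proof. ∎

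### 6.3. The lower bound

We need a version of (3) that is uniform over lattice domains. Let $\Omega$ be the interior of a simple circuit of $\mathbb Z^2$, with plus boundary conditions, and let $f$ map $\mathbb D$ conformally onto $\Omega$.

**Lemma 7.** *Let $b<5/3$. There are constants $n_0\ge2$ and $K$ with the following property. Suppose that $x\in\partial\mathbb D$ and that $d_f((1-s)x)\ge n_0$ for all $s\in[\delta,1]$. Then a minus path joins $f(\mathbb D\cap D(x,\delta))$ to $f(\mathbb D\setminus D(x,1))$ with probability at most $K\delta^b$.*

We postpone the proof of this lemma and first complete that of the theorem.

*Proof of the lower bound in Theorem 2.* Fix $\theta<\theta'<\theta_*$ and $\rho>0$. Suppose that $\Omega$ contains $D(0,\rho n)$, and take $f(0)=0$. Let $F(\Omega)$ be the event that some minus cluster contains a circuit around the origin and comes within distance $2$ of $\partial\Omega$.

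Let $b$ be given by Lemma 3 for the exponent $\theta'$, and let $n_0$ be given by Lemma 7. Every point within distance $2$ of $\partial\Omega$ belongs to $f(Q(I))$ for some maximal arc $I$ of $\mathcal I_f(n_0)$. If $x$ is the midpoint of this arc, then $Q(I)\subset D(x,5|I|)$, and maximality gives $d_f((1-s)x)>n_0$ for $s\ge2|I|$. A circuit around $0$ in $\mathbb D$ is not contained in $D(x,1)$. Lemmas 3 and 7 thus give
$$\mathbb P(F(\Omega))\le K\sum_{I\in\mathcal I_f(n_0)}|I|^b\le K(\rho n)^{-\theta'}. \tag{8}$$

Let $C_0$ be the boundary of $\Lambda_n$. Define $C_{j+1}$ inductively as the outermost plus circuit around the origin that lies strictly inside $C_j$, as long as there is one. Conditionally on $C_0,\ldots,C_j$, the spins in the interior $\Omega_j$ of $C_j$ form an Ising model with plus boundary conditions.

Let $G$ be the event that a minus circuit surrounds $D(0,\rho n)$. Suppose that $G$ holds and that $T_n<n^\theta$, and fix such a minus circuit. Let $j\le n^\theta$ be the last index for which $C_j$ surrounds it. Then $\Omega_j$ contains $D(0,\rho n)$. By planar duality, the minus circuit is connected by minus spins to a nearest or diagonal neighbor of $C_j$, so $F(\Omega_j)$ holds. Applying (8) conditionally, we get
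$$\mathbb P\big(G\cap\{T_n<n^\theta\}\big)\le K(n^\theta+1)(\rho n)^{-\theta'},$$
which tends to zero. By (I1), $\liminf_n\mathbb P(G)$ tends to one as $\rho\to0$. This completes the proof. ∎

*Proof of Lemma 7.* Let $L$ be a large constant, to be chosen first. We will then choose $n_0$ depending on $L$. Set $s_j=4\delta L^j$, for those $j\ge0$ such that $s_j\le s_*$.

Let $\sigma_j$ be the crosscut of Lemma 2 at scale $s_j$, and let $\Sigma_j$ be the union of the closed unit lattice squares of $\Omega$ that meet $f(\sigma_j)$. Apply (4) after composing $f$ with an automorphism that sends $0$ to $(1-s_j)x$. If $n_0$ is large, we obtain
$$f^{-1}(\Sigma_j\cap\Omega)\subset D(x,4s_j)\setminus D(x,s_j/4).$$
Let $W_j$ be the component of $\Omega\setminus\Sigma_j$ that contains $f(0)$. Its boundary consists of an arc $\alpha_j\subset\Sigma_j$ and an arc of $\partial\Omega$.

Let $A_j$ be the event that a minus path in $W_j\setminus W_{j+1}$ goes from a nearest or diagonal neighbor of $\alpha_j$ to $\Sigma_{j+1}$. The event of the lemma implies all the events $A_j$, and $A_0,\ldots,A_{j-1}$ are determined by the spins outside $W_j$. By monotonicity, the conditional probability of $A_j$ given these spins is at most its probability $q_j$ in $W_j$ with minus spins on $\alpha_j$ and plus spins on the rest of the boundary. We claim that
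$$q_j\le K_3L^{-5/3}, \tag{9}$$
where $K_3$ does not depend on $L$, provided that $n_0$ is large enough. We can then choose $L$ so that $K_3L^{-5/3}\le L^{-b}$, and the lemma follows by multiplying over $j$.

It remains to prove (9). Set $y=f((1-s_{j+1})x)$ and $d=\operatorname{dist}(y,\partial W_j)$. Seen from $y$ in $W_j$, the arc $\alpha_j$ has harmonic measure between $c/L$ and $K/L$. On the event $A_j$, the union of $\alpha_j$ and of the corresponding minus path has harmonic measure at least $c$. These constants are absolute, as one sees in the disc. Furthermore, the Koebe theorems and Lemma 2 give
$$d\ge cn_0,\qquad\alpha_j\subset D(y,K(L)d).$$

We now truncate the domain. Let $W'$ be the component containing $y$ of the intersection of $W_j$ with a lattice square of half-side about $Rd$ centered near $y$. We put plus spins on the new part of the boundary. The constant $R$ is chosen large, depending on $L$, so that the following two properties hold.

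First, by the Beurling estimate, $\alpha_j$ lies on the boundary of $W'$, and the preceding bounds on harmonic measures hold in $W'$ with $c$ replaced by $c/2$.

Second, declare all spins outside $W_j$, other than those of $\alpha_j$, to be plus. By (I1) and monotonicity, with probability at least $1-L^{-2}$, a plus circuit in the square surrounds $D(y,K(L)d)$. A minus path starting from $\alpha_j$ cannot cross this circuit. Conditioning on the outermost such circuit and using monotonicity again, we find that $q_j$ is at most $L^{-2}$ plus the probability of $A_j$ in $W'$.

Map $W'$ conformally onto $\mathbb D$, sending $y$ to $0$. The images of the endpoints of $\alpha_j$ are at a distance between $c/L$ and $K/L$ from each other. If $A_j$ occurs, the image of the interface has diameter at least an absolute constant, because the minus cluster of $\alpha_j$ has harmonic measure at least $c/2$.

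After translating by $-y$ and rescaling by $1/d$, the domain $W'$ contains a fixed disc and lies in a bounded set that depends only on $L$. Its mesh is at most $K/n_0$. If (9) failed along a sequence of domains with $n_0\to\infty$, we could therefore apply (I3) along a subsequence. The $\mathrm{SLE}_3$ estimate of [1] would bound the upper limit of $q_j$ by $KL^{-5/3}+L^{-2}$, with $K$ absolute. This is a contradiction when $K_3>K+1$, and (9) follows. ∎

## 7. Some remarks on the exact exponent

The discussion in this section is heuristic and is not used above.

Suppose that $N_\varepsilon=\varepsilon^{-\theta+o(1)}$, and let $\widetilde B$ be the averaged integral means spectrum of the domains obtained by removing successive layers. The computation of Lemma 3 suggests the relation
$$\theta+\widetilde B(-\theta)=\frac8\kappa-2.$$
Our two bounds then amount to $0\le\widetilde B\le B$. Since $B(t)=O(t^2)$ near zero, the geometry of the growing set has no effect at first order when $\kappa$ is close to $4$. For a fixed $\kappa<4$, the boundary of this set contains arcs of CLE loops and should be rough. We therefore expect the upper bound to be strict.

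There is also a comparison with random planar maps. In the models of [4] that are expected to correspond to $\mathrm{CLE}_\kappa$, dual distances in a map of perimeter $\ell$ are of order $\ell^{4/\kappa-1}$. A path that is optimal in the Euclidean geometry cannot be shorter than a geodesic of the random geometry. Applying the KPZ relation to such a path suggests the inequality
$$\theta\ge1+\frac2\kappa-\frac{3\kappa}8.$$
The right-hand side also equals $(4-\kappa)/2$ to first order at $\kappa=4$. A proof of this inequality would place the Ising exponent in the interval $[13/24,2/3]$.
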